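\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\IP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\aaa}{\mathfrak a}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
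\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Mixing for the Navier--Stokes system driven by Gaussian forces with an arbitrarily narrow frequency band}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 2d Navier--Stokes system on the torus, driven by a stationary Gaussian force with a power-law spatial spectrum. The time covariance is H\"older continuous and decays at some power rate. We prove that the system is mixing for every viscosity as soon as the spectral density in time is bounded below on one interval, however short and wherever located. The force may thus be arbitrarily slow or almost monochromatic, and its past may determine its future, in which case no Markovian reduction is of use. The rate of mixing is stretched exponential. The main point of the proof is that the nonlinear term spreads randomness from the excited frequencies to all others. This is combined with an integration by parts along non-causal variations of the force.
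\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ be the space of square-integrable divergence-free vector fields with zero mean on the torus $\R^2/2\pi\Z^2$. In this space we consider the Navier--Stokes system
\begin{equation}\label{NS}
\dot u-\nu\Delta u+\NN(u,u)=\eta(t),\qquad u(0)=v.
\end{equation}
Here $\nu>0$, $\NN(u,u')$ is the Leray projection of $\langle u,\nabla\rangle u'$, and $\eta$ is a stationary Gaussian process. The question is whether \eqref{NS} is {\it mixing}, that is, whether the law of $u(t)$ has a limit independent of~$v$.

For forces that are white in time, or independent on successive time intervals, the answer is known in great generality; see \cite{FM95,HM06,KS12,KNS20}. The first general theorem for forces correlated in time is due to Kuksin and Shirikyan~\cite{KS25}. They treat bounded noises whose conditional laws, given the past, have Lipschitz densities, and they lift the dynamics to a Markov process on the space of histories. Their approach is developed in~\cite{GK26} and surveyed in~\cite{Kuk26}. Gaussian noises with memory were studied for finite-dimensional systems in \cite{JP98,Hai05,HO07,PR20}, and Liu--Xiang--Zhang~\cite{LXZ26} proved mixing for the Navier--Stokes system with a localised force of Ornstein--Uhlenbeck type.

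In all these works, the future of the force is still random when its past is known. For a scalar Gaussian process with spectral density~$\varrho$, this is Krein's condition $\int(1+\lambda^2)^{-1}\log\varrho(\lambda)\,\dd\lambda>-\infty$; see~\cite{DM76}. It fails for the covariance $e^{-t^2}$. It also fails for the narrow-band noise with covariance
\begin{equation}\label{narrow}
R(t)=\cos(\omega_0t)\,\frac{\sin wt}{wt},\qquad 0<w\ll1 .
\end{equation}
The paths of these processes are entire functions. The conditional laws used in~\cite{KS25} are then Dirac masses, and the lifted Markov process does not converge in law.

A narrow band presents a second obstacle. The flow has frequencies of its own, and a force such as~\eqref{narrow} need not excite any of them directly. This degeneracy in time is analogous to the degeneracy in space, overcome by Hairer and Mattingly~\cite{HM06}, where only a few Fourier modes are forced. The aim of this paper is to remove both obstacles.

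\subsubsection*{Assumptions on the force}

Let $e_j=\ii|j|^{-1}j^\perp e^{\ii\langle j,x\rangle}$, $j\in\Z^2_*=\Z^2\setminus\{0\}$. With the normalised measure on the torus, these fields form an orthonormal basis of the complexification of~$H$, and $\bar e_j=e_{-j}$. Let $\Z^2_+$ contain one point of each pair $\{j,-j\}$. We assume that
\begin{equation}\label{force}
\eta(t)=\sum_{j\in\Z^2_*}b_j\xi^j(t)e_j,\qquad b_{-j}=b_j,\quad \xi^{-j}=\overline{\xi^j},
\end{equation}
where $\sqrt2\Re\xi^j$, $\sqrt2\Im\xi^j$, $j\in\Z^2_+$, are independent centred stationary Gaussian processes with covariance~$R(t)$. We impose three conditions.

\begin{itemize}\sl
\item[$\boldsymbol{(\eta1)}$] There is $a>1$ such that $C^{-1}|j|^{-a}\le b_j\le C|j|^{-a}$.
\item[$\boldsymbol{(\eta2)}$] There is $\beta\in(0,1)$ such that $R(0)-R(t)\le C|t|^\beta$ and $|R(t)|\le C|t|^{-\beta}$.
\item[$\boldsymbol{(\eta3)}$] The spectral measure of $R$ dominates a positive multiple of the Lebesgue measure on some non-empty open interval.
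\end{itemize}
Condition $(\eta3)$ holds for every integrable covariance $R\not\equiv0$, since the spectral density is then continuous. It also holds for~\eqref{narrow}.

\subsubsection*{The main result}

For $k\in\Z$ we write $u_k=u(k)$, and we regard $\eta_k=\eta(k+\cdot)$ as an element of $E=L^2(0,1;H)$.

\begin{mt}
Let $\nu>0$ be arbitrary and let $(\eta1)$--$(\eta3)$ hold. Then there are a probability measure~$\mu$ on~$H$ and a number $\kappa>0$ such that, for any $r>0$, the solutions of~\eqref{NS} with $\|v\|\le r$ satisfy
\begin{equation}\label{mixing}
\|\DD(u(t))-\mu\|_L^*\le C_r\exp(-t^\kappa),\qquad t\ge0.
\end{equation}
Moreover, the finite-dimensional distributions of $\{(u_{T+k},\eta_{T+k})\}_k$ converge, as $T\to\infty$, to those of a stationary sequence that does not depend on~$v$. This sequence defines a weak solution of the equation and is mixing in the sense of ergodic theory.
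\end{mt}

\begin{remark}
\begin{enumerate}[leftmargin=*]
\item No relation is assumed between the viscosity, the amplitude of the force, and the position or length of the interval in~$(\eta3)$. For integrable covariances satisfying~$(\eta2)$, the theorem involves no non-degeneracy condition in time at all.
\item The limit is singled out by the fact that it attracts all deterministic initial states. We do not claim uniqueness among all stationary solutions. When the past of the force determines its future, adaptedness does not exclude anticipating solutions.
\item Condition $(\eta1)$ is of the type used in~\cite{FM95} for white noise, but $a$ may be arbitrarily large. Its lower bound is essential to our proof. We do not treat forces with finitely many modes or with purely singular spectrum, and we do not obtain an exponential rate.
\end{enumerate}
\end{remark}

\subsubsection*{About the proof}

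From time to time the force is small on a long interval. Replacing the solution by zero at the beginning of such an interval erases the initial state and makes only a small error at the end of it. We show that this error can be compensated by a variation of the force. The variations at our disposal have their spectrum in the given band. They are therefore analytic in time and disturb the whole past and future of the trajectory. Three constructions deal with this.

The first one is {\it frequency conversion\/} (Section~\ref{s-control}). A high Fourier mode of the solution follows the corresponding mode of the force, whatever the low modes do. If we vary a high mode at a frequency~$\lambda$, its interaction with the neighbouring modes acts on the low modes at the frequencies $\lambda+\omega$, with $\omega$ in the band. By averaging over many high modes, we select one low mode and one value of~$\omega$. After finitely many repetitions we reach any prescribed frequency, at a cost polynomial in the inverse of the accuracy.

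The second one is a weight adapted to the large excursions of the force (Section~\ref{s-app}). It shows that a fixed bounded range of frequencies suffices to stabilise the linearised equation, so that the number of repetitions is bounded.

The third one is a formula for the divergence of a non-causal variation (Section~\ref{s-proof}). This divergence involves the derivative of the solution with respect to the force, which may grow exponentially in time. We show that the growing terms cancel.

Several ingredients have well-known antecedents. Compensating a perturbation by a regularised least-squares control and integrating by parts is the method of~\cite{HM06}; see also \cite{KNS20,KS25}. Agrachev and Sarychev~\cite{AS06} used the nonlinearity to generate new spatial directions of control, and the action of two high modes on a low one is the basic step of convex integration~\cite{DS13}. Divergences are used to tame exponential growth in linear response theory \cite{Rue97,Ni25}. Our weight lemma is a multiplier theorem of Beurling--Malliavin type~\cite{BM62}, and its proof borrows ideas from \cite{MNH06,MP10}. Interpolation in many decoupling parameters comes from cluster expansions~\cite{GJS74}.

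\subsection*{Notation}

We write $\DD(\cdot)$ for the law of a random variable and $\|\mu-\mu'\|_L^*$ for the supremum of $|\int f\dd\mu-\int f\dd\mu'|$ over $1$-Lipschitz functions with $|f|\le1$. Products of Hilbert spaces carry the Hilbert norm, and $V=H\cap H^1$. For $u=\sum u^je_j$ we set $|u|_\sigma=\sup_j|j|^\sigma|u^j|$. The letters $C,c$ denote positive numbers that depend only on~$\nu$ and the law of~$\eta$ and may change from line to line.

The {\it spectrum\/} of a function of time is the support of its Fourier transform $\int f(t)e^{-\ii\lambda t}\dd t$. We fix a real even function $\chi$ whose Fourier transform takes values in $[0,1]$, equals~$1$ on $[-\frac12,\frac12]$, vanishes outside $[-1,1]$, and is Gevrey of order less than~$\frac54$. Thus,
\[
|\chi(t)|+|\chi'(t)|\le Ce^{-|t|^{4/5}},\qquad \chi>0\ \text{ on }[-1,1].
\]
Finally, we partition $\Z$ into the intervals
\[
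I_p=\{k:\ p|p|\le k<(p+1)|p+1|\},\qquad p\in\Z .
\]
Their lengths $|I_p|=|2p+1|$ satisfy $|k|^{1/2}\le|I_p|\le2|k|^{1/2}+1$ for $k\in I_p$.

\section{Description of the model}

\subsection{Reduction to a discrete-time system}

Let $S:H\times E\to H$ be the time-$1$ map of~\eqref{NS}, so that $u_{k+1}=S(u_k,\eta_k)$. It is smooth and has the following properties.

\begin{itemize}\sl
\item[\bf(S1)] $\|S(u,\eta)\|\le e^{-\nu}\|u\|+\|\eta\|$ and $\|D_uS(0,0)\|=e^{-\nu}$.
\item[\bf(S2)] There is $C_0\ge1$ such that the first three derivatives of $S$ are bounded by $\exp\bigl(C_0(1+\|u\|^2+\|\eta\|^2)\bigr)$. So are the resolving operators of the linearised equation between any two times in $[0,1]$.
\item[\bf(S3)] The operator $DS(u,\eta)$ is compact, and $D_\eta S(u,\eta)$ has a dense image. On any ball, $DS$ is continuous from the weak topology to the operator norm.
\end{itemize}

These follow from the usual estimates; cf.\ \cite[Chapter~2]{KS12}. The energy inequality gives (S1). Ladyzhenskaya's and Gronwall's inequalities bound the solution of the linearised equation in $\mathcal X=C(0,1;H)\cap L^2(0,1;V)$ by $C\exp(C\int\|u\|_V^2\dd t)$ times the norm of the data in $H\times L^2(0,1;V^*)$. Since $\NN:\mathcal X\times\mathcal X\to L^2(0,1;V^*)$ is bounded, this gives (S2). By parabolic smoothing, $DS$ is bounded as an operator into~$V$, uniformly on balls. If the data of the equation and of its linearisation converge weakly, then the solutions converge in $L^2(0,1;H)$ by the Aubin--Lions lemma, and one can pass to the limit in both equations. The linearised solutions at time~$1$ thus converge weakly in~$V$ and strongly in~$H$, which proves the continuity in (S3). The image of $D_\eta S$ contains any smooth field $z\in H$, because $tz$ solves the linearised equation with a right-hand side in~$E$.

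\begin{lemma}\label{l-feedback}
For any $q>0$ and any closed ball in $H\times E$, there are a finite-dimensional space $F\subset E$ and a smooth map $K:H\times E\to\LL(H,F)$ such that, on this ball, $K$ and its first two derivatives are bounded and
\[
\|D_uS+(D_\eta S)K\|\le q.
\]
The space $F$ has a basis of functions $\psi(t)e$, where $\psi\in C_0^\infty(0,1)$ and $e\in H$ is a trigonometric polynomial.
\end{lemma}

\begin{proof}
Take an orthonormal basis of $E$ consisting of such functions, and let $\mathsf P_n$ be the projection onto the span of the first $n$ of them. Write $A=D_uS$, $B=D_\eta S$, and
\[
T_n=(I+nB\mathsf P_nB^*)^{-1},\qquad K=-n\mathsf P_nB^*T_nA .
\]
Then $A+BK=T_nA$, and the operators $0\le T_n\le I$ decrease with~$n$. If $y=\mathsf P_ny$, then $\langle T_nBy,By\rangle\le\|y\|^2/n$. By (S3), $T_n\to0$ strongly, and the weakly continuous functions $\|A^*T_nA\|$ decrease to zero. Dini's theorem shows that the convergence is uniform on the ball. It remains to note that $\|T_nA\|^2\le\|A^*T_nA\|$.
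\end{proof}

We fix $\delta_0\in(0,1)$ such that
\begin{equation}\label{contract}
\|D_uS(u,\eta)\|\le e^{-\nu/2}\quad\text{for }\|u\|,\|\eta\|\le\delta_0,
\end{equation}
and set $\delta=\delta_0(1-e^{-\nu})/8$.

We shall also need the nonlinear term in Fourier variables. A direct calculation gives $\NN(e_{m-l},e_l)+\NN(e_l,e_{m-l})=\alpha(m,l)e_m$, where
\[
\alpha(m,l)=\frac{\langle m^\perp,l\rangle\,(|m|^2-2\langle m,l\rangle)}{|m|\,|l|\,|m-l|}.
\]
Terms with $m=l$ are omitted from all sums. Since $\NN$ is in divergence form,
\begin{equation}\label{alpha}
|\alpha(m,l)|\le2|m|,\qquad |\NN(u,u)^m|\le|m|\sum_l|u^l|\,|u^{m-l}|.
\end{equation}
For $j\in\Z^2_*$ and an integer $N\ge20|j|$, let $\LL_{jN}$ be the set of $l\in\Z^2$ such that $N\le|l|\le2N$ and the angle between $j$ and $l$ lies in $[\frac\pi6,\frac\pi3]$. It has at least $cN^2$ points, and $|\alpha(j,l)|\ge|j|/6$ on it. Set
\[
\aaa(m,l)=\frac{\alpha(m,l)\,b_{m-l}}{\nu|m-l|^2}.
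\]
By $(\eta1)$, for $l\in\LL_{jN}$ and $|m|\le N/4$ we have
\begin{equation}\label{aaa}
|\aaa(j,l)|\ge cN^{-a-2},\qquad|\aaa(m,l)|\le C|m|N^{-a-2}.
\end{equation}

\subsection{Decomposition of the force}

We may assume that the interval in $(\eta3)$ contains $[\omega_0-w,\omega_0+w]$, where $0<w<\min(1,\omega_0)$. Define
\[
\Omega(x)=\bigl\{\lambda\in\R:\bigl||\lambda|-\omega_0\bigr|\le xw\bigr\},\quad
t_n=\frac{\pi n}{\omega_0+w},\quad
\varphi(t)=2c_1w\chi(wt)\cos\omega_0t .
\]
The Fourier transform of $\varphi$ equals $c_1$ on $\Omega(\frac12)$ and vanishes outside $\Omega(1)$. By the sampling theorem, $\int f_1f_2\,\dd t=t_1\sum_nf_1(t_n)f_2(t_n)$ for $L^2$ functions with spectrum in $\Omega(1)$. This has two consequences. First,
\begin{equation}\label{sampling}
h(t)=\frac{t_1}{c_1}\sum_nh(t_n)\varphi(t-t_n)\quad\text{if $h\in L^2$ has spectrum in $\Omega(\tfrac12)$}.
\end{equation}
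Second, if $g_n$ are independent standard normal variables and $f$ is a test function, then the variance of $\sum_ng_n\int f(t)\varphi(t-t_n)\dd t$ equals $t_1^{-1}\|\varphi*f\|_{L^2}^2$. By $(\eta3)$, we can fix $c_1>0$ so small that this never exceeds $\iint R(t-t')f(t)f(t')\,\dd t\,\dd t'$. The difference of the two covariances is then a covariance, and we may assume that
\begin{equation}\label{split}
\xi^j(t)=\xi_0^j(t)+\sum_{n\in\Z}g_{jn}\varphi(t-t_n),\qquad g_{jn}=\frac{g_{jn+}+\ii g_{jn-}}{\sqrt2},\quad j\in\Z^2_+ .
\end{equation}
Here $g_\iota$, $\iota=(j,n,\pm)$, are standard normal variables, and all the $g_\iota$ and $\xi^j_0$ are independent. Objects with index $-j$ are defined by complex conjugation.

Let $\theta_\iota$ be further independent variables with density $\mathsf p(x)=c\exp(-\frac1{1-x^2})$ on $(-1,1)$, and let
\[
\hat g_\iota=g_\iota+\delta_1|j|^{-1}\theta_\iota .
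\]
We define $\hat g_{jn}$, $\hat\xi^j$, $\hat\eta$ by replacing $g_\iota$ with $\hat g_\iota$ in \eqref{split} and~\eqref{force}. The collection $\{\xi_0^j,\hat g_\iota\}$ is called the {\it environment}, and $\hE$ denotes the conditional expectation given it. Conditionally on the environment, the $g_\iota$ are independent, with densities proportional to
\begin{equation}\label{density}
e^{-x^2/2}\,\mathsf p\bigl(|j|(\hat g_\iota-x)/\delta_1\bigr).
\end{equation}
Let $\TT$ be the set of forces obtained when the environment is fixed and $|g_\iota-\hat g_\iota|\le\delta_1|j|^{-1}$ for all~$\iota$. We fix $\delta_1>0$ so small that
\begin{equation}\label{tube}
\|\xi^j-\hat\xi^j\|_{C^1(\R)}\le|j|^{-1},\qquad\|\eta_k-\hat\eta_k\|\le\delta\qquad\text{for }\eta\in\TT .
\end{equation}

Let $\ell_\iota$ be minus the logarithmic derivative of~\eqref{density} at $x=g_\iota$, and let $\ell'_\iota=\p\ell_\iota/\p g_\iota$. The $L^q$ norm of $(1-\theta_\iota^2)^{-1}$ is at most $Cq$, so that
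\begin{equation}\label{score}
\bigl(\E(|\ell_\iota|+|\ell_\iota'|)^q\bigr)^{1/q}\le C|j|^2q^3,\qquad q\ge1.
\end{equation}

We call $h=\sum h^j(t)e_j:\R\to H$ {\it admissible\/} if the sum is finite and each $h^j$ is rapidly decreasing with spectrum in $\Omega(\frac12)$. By~\eqref{sampling}, such a function can be written as
\begin{equation}\label{hiota}
h=\sum_\iota h_\iota\frac{\p\eta}{\p g_\iota},\qquad|h_\iota|\le C|j|^a|h^j(t_n)|.
\end{equation}
We set $\p_h=\sum h_\iota\,\p/\p g_\iota$ and $\ell(h)=\sum h_\iota\ell_\iota$. On functions of~$\eta$, the operator $\p_h$ is the derivative in the direction~$h$.

\begin{lemma}\label{l-ibp}
The following holds for almost every environment. Let $h,h_1,\dots,h_r$ be admissible. Let $f$ be a polynomial in $\ell(h_1),\dots,\ell(h_r)$ whose coefficients are $C^1$ functions of finitely many $\eta_k$, bounded on $\TT$ together with their derivatives. Then $\hE\,\p_hf=\hE\,(f\ell(h))$.
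\end{lemma}

\begin{proof}
The density~\eqref{density} vanishes to infinite order at the ends of its support, where $\ell_\iota$ and $\ell_\iota'$ have only poles. Hence $\hE(\p f/\p g_\iota)=\hE(f\ell_\iota)$. By~\eqref{score} and Fubini's theorem, almost surely $\hE(|\ell_\iota|+|\ell'_\iota|)^q=O(1+n^2)$ for all $j$ and~$q$. All the series involved thus converge in every $L^q$, and we can multiply by $h_\iota$ and sum.
\end{proof}

\subsection{Regular environments and quiet times}\label{s-env}

Let $T$ be a large integer and let $Z\ge1$. We set
\[
d(t)=1+\operatorname{dist}(t,[0,T]),\qquad\gamma=\min\Bigl(\frac\beta{12},\frac{a-1}2\Bigr),\qquad\sigma=a+2-\gamma>3 .
\]
For $N\ge20|j|$, $|m|\le N/4$, and $n\in\Z$, define
\[
\Gamma_{jmNn}(t)=\frac1{\#\LL_{jN}}\sum_{l\in\LL_{jN}}\frac{\aaa(m,l)}{\aaa(j,l)}\,\hat\xi^{m-l}(t)\,\overline{\hat g_{j-l,n}}-\delta_{jm}\varphi(t-t_n).
\]
An environment is called {\it regular\/} if, for all $i\in\Z$ and all values of the other indices,
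\begin{gather}
\|\hat\xi^j\|_{C^{\beta/3}[i,i+1]}\le Zd(i)|j|^\gamma,\qquad|\hat g_{jn}|\le Zd(t_n)|j|^\gamma,\label{reg1}\\
\int_i^{i+1}|\Gamma_{jmNn}|\,\dd t\le Zd(i)d(t_n)|m|N^{-1/2}.\label{reg2}
\end{gather}

\begin{lemma}\label{l-regular}
The environment is regular with probability at least $1-CT^2e^{-c\sqrt Z}$.
\end{lemma}

\begin{proof}
By $(\eta2)$ and the theorems of Kolmogorov and Fernique, the left-hand sides in~\eqref{reg1} have $L^q$ norms at most $C\sqrt q$.

The $l$-th summand in $\Gamma_{jmNn}(t)$ has mean $\delta_{jm}\varphi(t-t_n)+O(N^{-2})$. By~\eqref{aaa}, its $L^q$ norm is at most $C|m|q$. It depends only on the modes $\pm(m-l)$ and $\pm(j-l)$, so the sum splits into a bounded number of sums of independent terms. The Marcinkiewicz--Zygmund inequality now bounds the $L^q$ norm of the left-hand side of~\eqref{reg2} by $Cq^2|m|/N$.

A variable with $L^q$ norms at most $Cq^2$ exceeds $x$ with probability at most $Ce^{-c\sqrt x}$. We sum these probabilities over all indices, noting that there are $O(N^4)$ pairs $(j,m)$ for each~$N$.
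\end{proof}

Next, let $D=\lfloor\sqrt T\rfloor$ and $L=\lfloor c_0\log D\rfloor$, where $c_0>0$ is chosen below. For an interval $I\subset\Z$, set $\|\eta\|_I^2=|I|^{-1}\sum_{k\in I}\|\eta_k\|^2$. With $r_0=1+(\E\|\eta_0\|^2)^{1/2}$, define the seminorm
\[
[\eta]_\tau=\max\Bigl\{\delta^{-1}\max_{\tau-2L\le k<\tau}\|\eta_k\|,\ \ r_0^{-1}\sup_{p\in\Z}\|\eta\|_{\tau+I_p}\Bigr\}.
\]
A time $\tau\in\Z$ is called {\it quiet\/} if $[\hat\eta]_\tau\le3$. This depends only on the environment.

\begin{lemma}\label{l-quiet}
If $c_0$ is small enough, then any interval $J\subset\Z$ of length $D$ contains a quiet time with probability at least $1-C\exp(-D^c)$.
\end{lemma}

\begin{proof}
We use two facts about a centred Gaussian vector in a separable Hilbert space. Closed symmetric convex sets are positively correlated~\cite{Roy14}. A $1$-Lipschitz function exceeds its mean by~$x$ with probability at most $\exp(-x^2/2\varsigma)$, where $\varsigma$ is the norm of the covariance operator~\cite{Led01}. For the restriction of $\eta$ to an interval~$I$, condition $(\eta2)$ gives $\varsigma\le C|I|^{1-\beta}$. In particular,
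\begin{equation}\label{LD}
\IP\{\|\eta\|_I>r_0\}\le\exp(-c|I|^\beta).
\end{equation}

Define $[\eta]'_\tau$ as $[\eta]_\tau$, but with the supremum restricted to $|p|\le D^{\beta/8}$. Since $\IP\{\|\eta_0\|\le\delta\}>0$, the correlation inequality and~\eqref{LD} give
\[
\IP\{[\eta]_\tau'\le1\}\ge\IP\{\|\eta_0\|\le\delta\}^{2L}\prod_p\bigl(1-e^{-c|I_p|^\beta}\bigr)\ge cD^{-\beta/8}
\]
for small~$c_0$. Hence $\Sigma=\sum_{\tau\in J}(2-[\eta]_\tau')_+$ has mean at least $cD^{1-\beta/8}$. The term with index $\tau$ is a $C$-Lipschitz function of the $\eta_k$ with $|k-\tau|\le CD^{\beta/4}$. The squared Lipschitz constant of $\Sigma$ is therefore at most $CD^{1+\beta/4}$, and $\IP\{\Sigma=0\}\le\exp(-cD^{\beta/2})$.

Summing~\eqref{LD} over $\tau\in J$ and $|p|>D^{\beta/8}$, we see that $[\eta]_\tau\le2$ for some $\tau\in J$ with the required probability. By~\eqref{tube}, this time is quiet.
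\end{proof}

We shall interpolate between the true dynamics and one that is restarted from zero. Given an integer $k_0\le0$ and $v\in H$, consider the system
\begin{equation}\label{damped}
u_{k+1}=S(s_ku_k,\eta_k),\quad k\ge k_0,\qquad u_{k_0}=v.
\end{equation}
When the environment is fixed, a {\it trajectory\/} means a solution of~\eqref{damped} with any $\eta\in\TT$ and any numbers $s_k\in[0,1]$.

\begin{lemma}\label{l-envelope}
Let $\|v\|\le r$, let $T\ge T_0(r)$, and let $\tau\in[\frac T4,\frac{3T}4]$ be quiet. Then there are numbers $x_k\ge0$, $k\in\Z$, such that all trajectories satisfy
\begin{gather}
C_0(1+\|u_k\|^2+\|\eta_k\|^2)\le x_k-3,\qquad\sum_{k\in\tau+I_p}x_k\le\bar x\,|I_p|,\label{xk}\\
\|u_k\|,\|\eta_k\|\le\delta_0\quad\text{for }\tau-L\le k<\tau.\label{window}
\end{gather}
The number $\bar x$ depends only on $\nu$ and the law of~$\eta$.
\end{lemma}

\begin{proof}
Put $\bar\eta_k=\|\hat\eta_k\|+\delta$. By \eqref{tube} and (S1), we have $\|\eta_k\|\le\bar\eta_k$ and $\|u_k\|\le\bar v_k+\bar u_k$, where
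\[
\bar v_k=re^{-\nu(k-k_0)}\mathbf 1_{k\ge k_0},\qquad\bar u_k=\sum_{i<k}e^{-\nu(k-1-i)}\bar\eta_i .
\]
Set $x_k=3+C_0\bigl(1+(\bar v_k+\bar u_k)^2+\bar\eta_k^2\bigr)$. The mean of $\bar\eta_k^2$ over each $\tau+I_p$ is at most $16r_0^2$. By the Cauchy--Schwarz inequality and the bound $|I_{p-n}|\le|I_p|+2n$,
\[
\sum_{k\in\tau+I_p}\bar u_k^2\le C\sum_{n\ge0}e^{-\nu n}|I_{p-n}|\le C|I_p| .
\]
If $\tau+I_p$ contains a point $k\le T/8$, then $|I_p|\ge\sqrt{T/8}$, which exceeds $\sum_k\bar v_k^2$ for large~$T$. Otherwise $\bar v_k\le1$ on this interval. This proves~\eqref{xk}.

For $\tau-2L\le k<\tau$ we have $\bar\eta_k\le4\delta$, and $\bar\eta_k\le C(1+|k-\tau|)$ for all~$k$. Hence, for $\tau-L\le k<\tau$, we have $\bar v_k+\bar u_k\le\delta_0/2+o(1)$ as $T\to\infty$. This gives~\eqref{window}.
\end{proof}

\section{Main results}

\subsection{Loss of memory and stabilisation}\label{s-form}

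The Main Theorem will be derived from the following estimate, which is uniform in the initial time.

\begin{theorem}\label{t-memory}
Under conditions $(\eta1)$--$(\eta3)$, there is $\kappa>0$ with the following property. Let $k_0\le0<T$ and $\|v\|\le r$. Let $\{u_k\}$ solve~\eqref{damped} with $s_k\equiv1$, and let $\{u_k'\}$ solve it with $s_0=0$ and $s_k=1$ for $k\ne0$. Let $f$ be a $1$-Lipschitz function of finitely many of the variables $u_k$, $\eta_k$ with $k\notin(0,T)$, and let $|f|\le1$. Then
\[
|\E f(u,\eta)-\E f(u',\eta)|\le C_r\exp(-T^\kappa).
\]
\end{theorem}

The proof rests on a stabilisation result, which we now state. Fix a regular environment, a quiet time~$\tau$ as in Lemma~\ref{l-envelope}, and a final time $k_1>T$. From now on, the numbers $C,c$ do not depend on these data, nor on $Z$, $T$, $k_0$,~$v$. Set
\[
\rho_k=Z\exp\bigl(|k-\tau|^{3/5}\bigr).
\]
By~\eqref{xk}, we have $e^{x_k}+Zd(k)\le C\rho_k$. A matrix $P=(P_{ik})$ with operator entries is called {\it localised\/} if
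\[
\|P_{ik}\|\le C\rho_k^Ce^{-c|i-k|^{3/4}}.
\]
Since $\rho_i\le\rho_ke^{|i-k|^{3/5}}$, a product of two localised matrices is localised.

The linearisation of~\eqref{damped} has coefficients
\[
A_k=s_k(D_uS)(s_ku_k,\eta_k),\qquad B_k=(D_\eta S)(s_ku_k,\eta_k).
\]
Let $A$ and $B$ be the matrices whose only non-zero entries are $A_{k+1,k}=A_k$ and $B_{k+1,k}=B_k$, $k_0\le k<k_1$. We identify a function $h:\R\to H$ with the sequence of its restrictions $h_k=h(k+\cdot)\in E$. The derivative of $(u_k)_{k_0\le k\le k_1}$ in the direction $h$ is then $(I-A)^{-1}Bh$.

Suppose we are given $F$ and $K$ as in Lemma~\ref{l-feedback} and a set of control times $\CC\subset[k_0,k_1)$. We also write $K$ for the diagonal matrix with entries $s_kK(s_ku_k,\eta_k)$, $k\in\CC$. Elements of $F^\CC$ are regarded as sequences in $E$ that vanish outside~$\CC$.

\begin{proposition}\label{p-stab}
There are $F$ and $K$, depending only on $\nu$ and the law of~$\eta$, with the following property. One can find a set $\CC$ on which $x_k\le C$, linear maps $\Psi_k$, $k\in\CC$, from $F$ to admissible functions, and a localised matrix~$\EE$, none of which depends on the trajectory, such that:
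\begin{description}
\item[Cost.] For $y\in F$ and $t\in\R$,
\begin{equation}\label{cost}
\sum_j|j|^{a+5}\,|(\Psi_ky)^j(t)|\le C\rho_k^Ce^{-|t-k|^{3/4}}\|y\| .
\end{equation}
In particular, the matrices $\Psi:y\mapsto\sum_k\Psi_ky_k$ and $\FF=\Psi-I-\EE$, acting on $F^\CC$, are localised.
\item[Stability.] Along every trajectory, the matrices
\[
G_0=(I-A-BK)^{-1},\qquad G=(I-A-BK-B\EE K-AB\FF K)^{-1}
\]
exist and are localised.
\end{description}
\end{proposition}

This proposition is proved in Section~\ref{s-control}. The matrix $\FF$ is large, but it has little effect on the solution one time step later.

\subsection{Proof of Theorem~\ref{t-memory}}\label{s-proof}

We may assume that $T\ge T_0(r)$. We may also assume that $f\in C^1$, because a bounded Lipschitz function on a Hilbert space is a uniform limit of $C^1$ functions with the same bounds~\cite{LL86}. We take $k_1>T$ larger than all the indices entering~$f$.

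\smallskip
{\it Step 1: Choice of the environment}. Set $\e=e^{-\nu L/4}$, so that $\e\le CT^{-c}$. Let $Z=m=\lfloor T^{\kappa_1}\rfloor$, where $\kappa_1\in(0,\frac14]$ will be chosen in Step~5. Take $m$ intervals of length $D$ in $[\frac T4,\frac{3T}4]$ at mutual distances at least~$D$. By Lemmas~\ref{l-regular} and~\ref{l-quiet}, outside an event of probability at most
\begin{equation}\label{bad}
CT^2e^{-c\sqrt Z}+Cm\exp(-D^c),
\end{equation}
the environment is regular and these intervals contain quiet times $\tau_1<\dots<\tau_m$. We fix such an environment. Our final bound will be a measurable function of it, so the intermediate constructions need not be measurable.

\smallskip
{\it Step 2: Compensating one restart}. Let $\tau$ be one of the times $\tau_i$, and write $s=s_{\tau-L}$. Let $z^0_k=\p u_k/\p s$ for $\tau-L<k<\tau$ and $z_k^0=0$ otherwise. Let $\mathsf r$ be the sequence whose only non-zero term is
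\begin{equation}\label{source}
\mathsf r_\tau=A_{\tau-1}\cdots A_{\tau-L+1}\,(D_uS)(su_{\tau-L},\eta_{\tau-L})\,u_{\tau-L}.
\end{equation}
Then $\p_su=z^0+(I-A)^{-1}\mathsf r$, and $\|z^0_k\|\le1$ by \eqref{contract} and~\eqref{window}. Using Proposition~\ref{p-stab}, we define
\begin{equation}\label{yz}
y=KG\mathsf r,\qquad h=\Psi y,\qquad z=G\mathsf r+B\FF y .
\end{equation}
The definition of $G$ gives $(I-A)z=\mathsf r+Bh$. Thus, the derivation $\mathcal V=\p_s+\p_h$ acts by
\begin{equation}\label{V}
\mathcal Vu=z^0+z,\qquad\mathcal V\eta=h.
\end{equation}
Expand $y$ in a basis of the finite-dimensional space $F^\CC$ and apply Lemma~\ref{l-ibp} to each term. For any $\tilde f$ as in that lemma that is also $C^1$ in~$s$, we obtain
\begin{equation}\label{response}
\p_s\hE\tilde f=\hE\bigl(\mathcal V\tilde f+\tilde f\,\Theta\bigr),\qquad\Theta=\diver y-\ell(h).
\end{equation}
Here $\diver y$ is the trace of the linear map $y'\mapsto\p_{\Psi y'}y$ on~$F^\CC$.

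\smallskip
{\it Step 3: The divergence}. Let us regard $X_k=(u_k,\eta_k,s_k)$ as independent variables, no longer tied by~\eqref{damped}. Invertibility is an open condition, so \eqref{source} and~\eqref{yz} define smooth functions of these variables near any trajectory. By the chain rule,
\begin{equation}\label{div}
\diver y=\sum_{i,k}\tr\Bigl(\frac{\p y_i}{\p u_k}J_{ki}+\frac{\p y_i}{\p\eta_k}\Psi_{ki}\Bigr),\qquad J=(I-A)^{-1}B\Psi .
\end{equation}
The entries of $J$ may be exponentially large. We claim that {\sl in~\eqref{div} one can replace $J$ with the localised matrix}
\[
Q=G_0(B\EE+AB\FF)+B\FF .
\]

Indeed, by~\eqref{yz}, the following identities hold for all values of the variables near a trajectory:
\[
z=(I-A)^{-1}\mathsf r+Jy=G_0\mathsf r+Qy .
\]
The $k$-th rows of $(I-A)^{-1}\mathsf r$, $J$, $G_0\mathsf r$, and $Q$ depend only on the $X_{k'}$ with $k'<k$. Differentiating the $k$-th row with respect to~$u_k$, we get
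\[
\sum_iJ_{ki}\frac{\p y_i}{\p u_k}=\sum_iQ_{ki}\frac{\p y_i}{\p u_k}.
\]
Both sides are operators of finite rank in~$H$. We take traces, change the order of the factors, and sum over~$k$. This proves the claim.

\smallskip
{\it Step 4: Estimates}. Write $\langle k\rangle=|k-\tau|^{3/4}$. By \eqref{contract} and~\eqref{window}, the vector~\eqref{source} and its partial derivatives of order at most two are bounded by $Ce^{-\nu L/2}\le C\e\exp(-2L^{3/4})$. It depends only on the $X_k$ with $\tau-L\le k<\tau$.

Let $\Pi_k$ be the projection onto the $k$-th component of a sequence. The first and second derivatives of $A$, $B$, $K$ with respect to $X_k$ have the form $P\Pi_k$ with a localised~$P$. The matrices $\EE$, $\FF$, $\Psi$ are constant. By the rule for differentiating an inverse, $\p G/\p X_k$ and $\p Q/\p X_k$ are sums of boundedly many products $P_1\Pi_kP_2$. Likewise, $\p^2G/\p X_k\p X_{k'}$ is a sum of products $P_1\Pi_kP_2\Pi_{k'}P_3$ and $P_1\Pi_{k'}P_2\Pi_kP_3$. All the factors $P_1,P_2,P_3$ are localised.

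The function $|\cdot|^{3/4}$ is subadditive, and $\frac35<\frac34$. Hence, along every trajectory,
\begin{gather*}
\|y_i\|+\|z_i\|+\|h_i\|\le CZ^C\e\,e^{-c\langle i\rangle},\qquad
\Bigl\|\frac{\p y_i}{\p X_k}\Bigr\|\le CZ^C\e\,e^{-c\langle i\rangle-c\langle k\rangle},\\
\Bigl\|\frac{\p^2y_i}{\p X_k\p X_{k'}}\Bigr\|\le CZ^C\e\,e^{-c\langle i\rangle-c\langle k\rangle-c\langle k'\rangle}.
\end{gather*}
Let $\mathsf d$ be the right-hand side of~\eqref{div} with $Q$ in place of~$J$. The traces in it are taken in the fixed space~$F$. Using also \eqref{hiota} and~\eqref{cost}, we obtain
\begin{equation}\label{est}
\begin{aligned}
|\mathsf d|+e^{c\langle k\rangle}\Bigl\|\frac{\p\mathsf d}{\p X_k}\Bigr\|&\le CZ^C\e,\\
|h_\iota|+e^{c\langle k\rangle}\Bigl\|\frac{\p h_\iota}{\p X_k}\Bigr\|&\le CZ^C\e\,|j|^{-5}e^{-c\langle t_n\rangle}.
\end{aligned}
\end{equation}

Denote by $\mathcal V_i$, $\Theta_i$, $h^{(i)}$ the objects corresponding to $\tau=\tau_i$, and set
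\[
Y=\max_{0\le\tau\le T}\Bigl(1+\sum_\iota\frac{|\ell_\iota|+|\ell_\iota'|}{|j|^5(1+|t_n-\tau|)^2}\Bigr),
\]
where $\tau$ runs over integers. By~\eqref{V}, $\|\mathcal V_iX_k\|\le CZ^C$ for all~$k$, with an additional factor $e^{-c|k-\tau_i|^{3/4}}$ when $|k-\tau_i|>L$. Also, $\mathcal V_i\ell_\iota=h_\iota^{(i)}\ell'_\iota$. The times $\tau_i$ are at distance at least $D$ from each other and from the indices entering~$f$. It now follows from~\eqref{est} that, for $i\ne i'$,
\begin{equation}\label{Theta}
|\Theta_i|\le Y_1,\qquad|\mathcal V_i\Theta_{i'}|\le\e_1Y_1,\qquad|\mathcal V_if|\le\e_1,
\end{equation}
where $Y_1=CZ^C\e Y$ and $\e_1=CZ^C\exp(-cD^{3/4})$.

\smallskip
{\it Step 5: Many restarts}. We let $s_0\in\{0,1\}$ and $s_{\tau_i-L}\in[0,1]$ vary, and put all the other $s_k$ equal to~$1$. Let $\Delta_i$ be the difference between the values of a function at $s_{\tau_i-L}=1$ and at $s_{\tau_i-L}=0$. Define $\Delta_0$ in the same way for~$s_0$.

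If $s_{\tau_i-L}=0$ for some~$i$, then $f$ does not depend on~$s_0$. Therefore,
\[
\hE f(u,\eta)-\hE f(u',\eta)=\Delta_0\Delta_1\cdots\Delta_m\hE f .
\]
Set $f_0=f$ and $f_i=f\Theta_1\cdots\Theta_i$. Integrating~\eqref{response} for $\tilde f=f_{i-1}$ over $s_{\tau_i-L}\in[0,1]$, we get
\[
\sup|\Delta_i\cdots\Delta_m\hE f_{i-1}|\le\sup|\Delta_{i+1}\cdots\Delta_m\hE f_i|+2^m\sup\hE|\mathcal V_if_{i-1}|,
\]
where the suprema are taken over the parameters. By~\eqref{Theta}, $|f_m|\le Y_1^m$ and $|\mathcal V_if_{i-1}|\le m\e_1Y_1^{i-1}$. Thus,
\begin{equation}\label{quenched}
|\hE f(u,\eta)-\hE f(u',\eta)|\le2\,\hE Y_1^m+2^{m+1}m\,\e_1\sum_{i=0}^{m-1}\hE Y_1^i .
\end{equation}

By~\eqref{score}, $\E Y_1^i\le(T+1)(CZ^C\e m^3)^i$ for $i\le m$. We choose $\kappa_1$ so small that $CZ^C\e m^3\le\frac12$ for large~$T$. Since $m\le T^{1/4}$ and $D^{3/4}\ge cT^{3/8}$, the mean of the right-hand side of~\eqref{quenched} is at most $CT2^{-m}$. Together with~\eqref{bad}, this proves the theorem. \qed

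\subsection{Proof of the Main Theorem}

{\it Step 1: Integer times}. Let $\mu_{T,n}(v)$ be the law of $(u_k,\eta_k)_{T\le k\le T+n}$ for the solution of~\eqref{NS}. Theorem~\ref{t-memory} and the stationarity of $\eta$ give
\[
\|\mu_{T+|k_0|,n}(v)-\mu_{T,n}(0)\|_L^*\le C_r\exp(-T^\kappa)\quad\text{for all }k_0\le0 .
\]
The dual-Lipschitz metric is complete. Hence $\mu_{T,n}(v)$ converges at this rate to a limit independent of~$v$. The limits are consistent and shift-invariant, so they define a stationary sequence $\tilde X=\{(\tilde u_k,\tilde\eta_k)\}_{k\in\Z}$. Its second component is distributed as~$\eta$, and $\tilde u_{k+1}=S(\tilde u_k,\tilde\eta_k)$ because $S$ is continuous. We set $\mu=\DD(\tilde u_0)$.

\smallskip
{\it Step 2: Real times}. For $t\in[0,1]$, write $u(k+t)=S^t(u_k,\eta_k)$ and $\mu_t=\DD(S^t(\tilde u_0,\tilde\eta_0))$. By (S2), the Lipschitz constant of $S^t$ on a ball of radius~$x$ is at most $e^{C(1+x^2)}$. By (S1), $\|u_k\|+\|\eta_k\|$ has Gaussian tails, uniformly in~$k$. Truncating at $x^2=ck^\kappa$, we obtain
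\[
\|\DD(u(k+t))-\mu_t\|_L^*\le C_r\exp(-ck^\kappa).
\]
The function $\sqrt2\,u(\sqrt2\,t)$ solves an equation of the form~\eqref{NS} whose force satisfies $(\eta1)$--$(\eta3)$. By Step~1, the laws $\DD(u(k\sqrt2))$ converge. Every $t\in[0,1]$ is a limit point of the fractional parts of $k\sqrt2$, and $\mu_t$ is weakly continuous in~$t$. Hence $\mu_t\equiv\mu$, and \eqref{mixing} holds with a smaller~$\kappa$.

\smallskip
{\it Step 3: Mixing of the limit}. Let $f$ and $g$ be bounded Lipschitz functions of finitely many coordinates, with non-positive and non-negative indices respectively. Let $\mathsf s$ be the shift. Write $g_T(\eta)=g(\mathsf s^T(u,\eta))$, where $u$ is the solution with $u_0=0$. Letting $k_0\to-\infty$ in Theorem~\ref{t-memory}, we see that
\[
\E\bigl(f(\tilde X)g(\mathsf s^T\tilde X)\bigr)-\E\bigl(f(\tilde X)g_T(\tilde\eta)\bigr)\to0\quad\text{as }T\to\infty .
\]
In the second term we can replace $f(\tilde X)$ with its conditional expectation given~$\tilde\eta$. We approximate the latter in $L^1$ by a bounded Lipschitz function $f_1$ of finitely many~$\tilde\eta_k$.

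Fix $T'$ and apply Theorem~\ref{t-memory} with the time origin moved to $T-T'$. For large~$T$, this gives
\[
\E\bigl(f_1(\eta)g_T(\eta)\bigr)=\E\bigl(f_1(\eta)\,g_{T'}(\mathsf s^{T-T'}\eta)\bigr)+O\bigl(\exp(-T'^\kappa)\bigr).
\]
A stationary Gaussian process whose covariance tends to zero is mixing. So the expectation on the right tends to $\E f_1\,\E g_{T'}$ as $T\to\infty$. Finally, $\E g_{T'}\to\E g(\tilde X)$ as $T'\to\infty$. Thus, $\E(f(\tilde X)g(\mathsf s^T\tilde X))\to\E f(\tilde X)\,\E g(\tilde X)$. Shifts of such functions are dense in~$L^2$, so $\tilde X$ is mixing. \qed

\section{Stabilisation by controls with a narrow spectrum}\label{s-control}

In this section we prove Proposition~\ref{p-stab}, keeping the setting of Section~\ref{s-form}.

\subsection{High modes of the solution and of the adjoint equation}

We extend a trajectory of~\eqref{damped} to real times. It solves the Navier--Stokes system between integers and is multiplied by $s_k$ at time~$k$. For $i\ge k_0$, consider on $(i,i+2]$ the adjoint equation
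\begin{equation}\label{adjoint}
\dot p^l=\nu|l|^2p^l+\sum_m\alpha(m,l)u^{m-l}p^m,\qquad\sum_l|p^l(i+2)|^2\le1,
\end{equation}
with the jump condition $p(i+1-0)=s_{i+1}p(i+1+0)$. By duality, for any control~$h$ with values in the complexification of~$H$,
\begin{equation}\label{duality}
\|A_{i+1}B_ih_i\|=\sup_p\Bigl|\int_i^{i+1}\sum_lh^lp^l\,\dd t\Bigr|.
\end{equation}
To allow for a rough initial state, we use the weight $\vartheta(t)=\min(t-k_0,1)$.

\begin{lemma}\label{l-high}
There is an integer $M\ge1$, depending only on $a$ and~$\beta$, such that every trajectory and every solution of~\eqref{adjoint} satisfy
\begin{gather}
\vartheta(t)^M\bigl(|u(t)|_\sigma+|p(t)|_{\sigma+2}\bigr)\le C\rho_i^C,\qquad i<t<i+1,\label{smooth}\\
\int_i^{i+1}\vartheta^M\Bigl|u^j-\frac{b_j\hat\xi^j}{\nu|j|^2}\Bigr|\,\dd t\le C\rho_i^C|j|^{-\sigma-8\gamma}.\label{slaved}
\end{gather}
\end{lemma}

\begin{proof}
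Call a function of time {\it moderate\/} if it is bounded by $C\rho_{\lfloor t\rfloor}^C$ times a fixed negative power of $\vartheta(t)$. By~\eqref{xk} and the energy and enstrophy inequalities, $\|u\|_V$ is moderate. By \eqref{tube} and~\eqref{reg1}, so is $|\eta|_{\sigma-2}$.

The jumps do not increase $|u^j|$. Hence, with $t'=t-\vartheta(t)/2$ and $2\le\sigma'\le\sigma$, Duhamel's formula gives
\[
|u(t)|_{\sigma'}\le C\vartheta(t)^{-\sigma'/2}\|u(t')\|+C\sup_{[t',t]}|\eta-\NN(u,u)|_{\sigma'-2}.
\]
By~\eqref{alpha}, $|\NN(u,u)|_0\le C\|u\|\,\|u\|_V$, so $|u|_2$ is moderate. The same inequality gives $|\NN(u,u)|_{\sigma'-3/2}\le C|u|_{\sigma'}^2$ for $\sigma'\ge2$. We can therefore raise the exponent by $\frac12$ at a time, until we find that $|u|_\sigma$ is moderate.

Since $\sigma>3$, we have
\begin{equation}\label{conv}
\sum_m|m-l|^{-\sigma}|m|^{-x}\le C|l|^{-x}\quad\text{for }-1\le x\le\sigma .
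\end{equation}
By (S2), the $\ell^2$ norm of $p$ is at most $e^{x_i+x_{i+1}}\le C\rho_i^2$. For $0\le\sigma'\le\sigma+1$ and a fixed small $h>0$, Duhamel's formula for~\eqref{adjoint}, together with \eqref{alpha} and~\eqref{conv}, gives
\[
|p(t)|_{\sigma'+1}\le C\rho_i^2+C\sup_{[t,t+h]}|u|_\sigma|p|_{\sigma'} .
\]
Finitely many applications of this inequality prove~\eqref{smooth}.

For~\eqref{slaved}, put $t'=(i+t)/2$ and write
\[
u^j(t)=e^{-\nu|j|^2(t-t')}u^j(t')+\int_{t'}^te^{-\nu|j|^2(t-t'')}\bigl(b_j\xi^j-\NN(u,u)^j\bigr)(t'')\,\dd t'' .
\]
By~\eqref{conv}, $|\NN(u,u)|_{\sigma-1}$ is moderate. We replace $\xi^j(t'')$ with $\hat\xi^j(t)$, using \eqref{tube} and~\eqref{reg1}. The difference in~\eqref{slaved} is then bounded by a moderate function times
\[
|j|^{-\sigma}\bigl(e^{-\nu|j|^2(t-i)/2}+|j|^{-1}+|j|^{-2\beta/3}\bigr).
\]
It remains to integrate in~$t$ and to recall that $8\gamma\le2\beta/3<1$.
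\end{proof}

\subsection{Frequency conversion}

Fix an integer $L_0\ge16\pi(M+1)/w$ and define the envelopes
\[
\chi_k(t)=\sin^{2M+2}\Bigl(\frac{\pi(t-k_0)}{L_0}\Bigr)\,\chi\Bigl(\frac{w(t-k)}8\Bigr).
\]
The function $\chi_k$ has spectrum in $[-\frac w4,\frac w4]$ and is positive on $(k,k+1)$. Moreover,
\begin{equation}\label{env}
|\chi_k|+|\chi_k'|\le C\vartheta^{2M}e^{-c|t-k|^{4/5}}\quad\text{for }t\ge k_0 .
\end{equation}
We measure the effect of a complex control by the seminorm
\[
\|h\|_{*,k}=\sup\,e^{2|i-k|^{3/4}}\|A_{i+1}B_ih_i\|,
\]
where the supremum is taken over all $i\ge k_0$ and {\it all trajectories}. The next lemma is the central step of the paper.

\begin{lemma}\label{l-conversion}
Let $k\in\Z$, $j\in\Z^2_*$, $\omega\in\Omega(\frac14)$, and $N\ge C|j|$. Then there are complex numbers $c_l$, $l\in\LL_{jN}$, depending continuously on~$\omega$, such that $\sum_l|c_l|\le C\rho_k^2N^{a+5}$ and, for all $\lambda\in\R$,
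\[
\Bigl\|\chi_ke^{\ii(\lambda+\omega)t}e_j-\chi_ke^{\ii\lambda t}\sum_lc_le_l\Bigr\|_{*,k}\le C(1+|\lambda|)\rho_k^CN^{-\gamma}.
\]
\end{lemma}

\begin{proof}
{\it Step 1: The coefficients}. For large~$N$, the function
\[
f(t)=e^{\ii\omega t}\,\chi\bigl(N^{-\gamma}(t-k)\bigr)/\chi(0)
\]
has spectrum in $\Omega(\frac12)$. By~\eqref{sampling}, $f=\sum_nf_n\varphi(t-t_n)$, and we have
\begin{equation}\label{fn}
\sum_n|f_n|\,d(t_n)\le C\rho_kN^{2\gamma},\qquad|f(t)-e^{\ii\omega t}|\le C|t-k|N^{-\gamma}.
\end{equation}
We set
\[
\zeta_l=\sum_nf_n\,\overline{\hat g_{j-l,n}},\qquad c_l=-\frac{\nu|l|^2\zeta_l}{\aaa(j,l)\,\#\LL_{jN}} .
\]
These numbers are determined by the environment and are continuous in~$\omega$. By~\eqref{reg1}, $|\zeta_l|\le C\rho_k^2N^{3\gamma}$. The bound for $\sum|c_l|$ now follows from~\eqref{aaa}.

\smallskip
{\it Step 2: The effect of one high mode}. Fix $i\ge k_0$, a trajectory, and a solution~$p$ of~\eqref{adjoint}. All integrals below are over $(i,i+1)$. Put $g=\chi_ke^{\ii\lambda t}$. We write $O_*(x)$ for a quantity bounded by
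\[
C(1+|\lambda|)(\rho_i\rho_k)^Ce^{-c|i-k|^{4/5}}x .
\]
Multiply~\eqref{adjoint} by $g$ and integrate. We claim that, for $l\in\LL_{jN}$,
\begin{equation}\label{onemode}
-\nu|l|^2\int gp^l=\sum_{|m|\le N/4}\aaa(m,l)\int g\,\hat\xi^{m-l}p^m+O_*(N^{-\sigma-8\gamma}).
\end{equation}
There are three errors, and in each of them \eqref{env} absorbs the negative powers of~$\vartheta$. First, integration by parts and~\eqref{smooth} give $\int g\dot p^l=O_*(N^{-\sigma-2})$. Second, the terms with $|m|>N/4$ contribute $O_*(N^{-\sigma-1})$, because $|m||p^m|\le CN^{-\sigma-1}|p|_{\sigma+2}$ for them and $\sum_m|u^{m-l}|\le C|u|_\sigma$. Third, for $|m|\le N/4$ we replace $u^{m-l}$ by means of~\eqref{slaved}. Since $|m-l|\ge N/2$ and $\sum_m|m||p^m|\le C|p|_{\sigma+2}$, this costs $O_*(N^{-\sigma-8\gamma})$.

\smallskip
{\it Step 3: Averaging}. Multiply~\eqref{onemode} by $\zeta_l/(\aaa(j,l)\#\LL_{jN})$ and sum over~$l$. Since $\sigma=a+2-\gamma$, the errors add up to $O_*(N^{-4\gamma})$. By the definition of $\Gamma_{jmNn}$,
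\[
\sum_lc_l\int gp^l=\int gfp^j+\sum_{|m|\le N/4}\sum_nf_n\int g\,\Gamma_{jmNn}\,p^m+O_*(N^{-4\gamma}).
\]
By \eqref{reg2}, \eqref{smooth}, and~\eqref{fn}, the double sum is $O_*(N^{2\gamma-1/2})$. By~\eqref{fn}, replacing $f$ with $e^{\ii\omega t}$ costs $O_*(N^{-\gamma})$. Thus,
\[
\sum_lc_l\int gp^l=\int ge^{\ii\omega t}p^j+O_*(N^{-\gamma}).
\]
The lemma follows from~\eqref{duality}, since $\rho_i^Ce^{-c|i-k|^{4/5}}\le C\rho_k^Ce^{-2|i-k|^{3/4}}$.
\end{proof}

Iterating this lemma, we reach any bounded range of frequencies.

\begin{lemma}\label{l-all}
For any $\Lambda>0$ there is $C_\Lambda>0$ with the following property. Let $k\in\Z$, $j\in\Z^2_*$, and $\epsilon\in(0,1]$. Then there are $\omega(\lambda)\in\Omega(\frac14)$ and $c_l(\lambda)\in\mathbb C$, continuous in $\lambda\in[-\Lambda,\Lambda]$, such that
\[
\Bigl\|\chi_ke^{\ii\lambda t}e_j-\chi_ke^{\ii\omega(\lambda)t}\sum_{|l|\le N_*}c_l(\lambda)e_l\Bigr\|_{*,k}\le\epsilon,\qquad\sum_l|c_l(\lambda)|\le N_*,
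\]
where $N_*=C_\Lambda(\rho_k|j|/\epsilon)^{C_\Lambda}$.
\end{lemma}

\begin{proof}
Let $n=\lceil2\Lambda/w\rceil$. Then $\lambda=\omega_1+\dots+\omega_{2n}$, where
\[
\omega_q=(-1)^q\omega_0+\frac\lambda{2n}\in\Omega(\tfrac14).
\]
We prove the assertion for the frequencies $\omega_1+\dots+\omega_q$ by induction on~$q$, with $\omega(\lambda)=\omega_1$. For $q=1$ there is nothing to prove.

For $q>1$, apply Lemma~\ref{l-conversion} with $\omega=\omega_q$. Choose $N$ independent of~$\lambda$ and polynomial in $\rho_k|j|/\epsilon$, so that the error is at most $\epsilon/2$. We obtain a combination of controls with frequency $\omega_1+\dots+\omega_{q-1}$ and modes $|l|\le2N$. The moduli of its coefficients add up to at most $N_1=C\rho_k^2N^{a+5}$. We apply the induction hypothesis to each of these controls with accuracy $\epsilon/(2N_1)$. All the bounds remain polynomial in $\rho_k|j|/\epsilon$.
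\end{proof}

\subsection{Proof of Proposition~\ref{p-stab}}

{\it Step 1: Causal feedback}. By~\eqref{xk}, Proposition~\ref{p-weight} applies to the sequence $x_k$, with the origin moved to~$\tau$. It provides weights satisfying $c\le W_k\le C\rho_k^C$, a number~$C_1$, and a set of control times. We denote by $\CC$ the part of this set in $[k_0,k_1)$. For a matrix~$P$, define
\[
|P|=\sum_{n\in\Z}e^{|n|^{3/4}}\sup_{i-k=n}\frac{W_i}{W_k}\|P_{ik}\| .
\]
This norm is submultiplicative, and a matrix with $|P|\le C$ is localised.

By~\eqref{xk}, the points $(s_ku_k,\eta_k)$, $k\in\CC$, lie in the ball of radius $\sqrt{C_1}$. Let $F$ and $K$ be given by Lemma~\ref{l-feedback} for this ball and $q=e^{-3}/C_1$. For $k\notin\CC$ we have $\|A_k\|,\|B_k\|\le e^{x_k-3}$. Property~(a) of the weights now gives, along every trajectory,
\begin{equation}\label{causal}
|A+BK|\le e^{-2}<\tfrac14,\qquad|B|+|K|\le C .
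\end{equation}

\smallskip
{\it Step 2: Controls with a bounded spectrum}. Let $k\in\CC$, and let $y=\psi(t)e$ be a basis vector of~$F$. The function $\psi(t-k)/\chi_k(t)$ belongs to $C_0^\infty(k,k+1)$. Its $H^1$ norm depends only on the residue of $k-k_0$ modulo~$L_0$, so it is bounded by~$C$. Let $\tilde h$ be its approximation with spectrum in $[-\Lambda,\Lambda]$, given by property~(c). We set $\Psi^0_ky=\chi_k\tilde h\,e$ and $\EE=\Psi^0-I$. Then
\[
\frac{W_i}{W_k}\|\EE_{ik}\|\le\frac C\Lambda e^{-c|i-k|^{4/5}},\qquad\|\tilde h\|_{L^2}\le C\rho_k^C,
\]
with constants independent of~$\Lambda$. We fix $\Lambda$ so large that $|B\EE K|\le\frac14$. This number depends only on $\nu$ and the law of~$\eta$.

\smallskip
{\it Step 3: Admissible controls}. We can write $\tilde h(t)=\int_{-\Lambda}^\Lambda e^{\ii\lambda t}\mathsf h(\lambda)\,\dd\lambda$ with $\|\mathsf h\|_{L^1}\le C\rho_k^C$. Thus, $\Psi^0_ky$ is a superposition of controls $\chi_ke^{\ii\lambda t}e_j$ with $|j|\le C$. We replace each of them with its approximation from Lemma~\ref{l-all}, with accuracy $\epsilon=(C_2\rho_k^{C_2})^{-1}$. We define $\Psi_ky$ as the real part of the result and extend $\Psi_k$ to $F$ by linearity.

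The function $\Psi_ky$ has spectrum in $\Omega(\frac12)$. It is admissible and satisfies~\eqref{cost}. The operators $A$ and $B$ are real, so $\FF=\Psi-\Psi^0$ satisfies
\[
\|A_{i+1}B_i\FF_{ik}\|\le C\rho_k^C\epsilon\,e^{-2|i-k|^{3/4}},
\]
where $C$ does not depend on~$C_2$. Moreover, $W_{i+2}/W_k\le C\rho_k^Ce^{C|i-k|^{3/5}}$. We can therefore fix $C_2$ so that $|AB\FF K|\le\frac14$. Together with~\eqref{causal}, this shows that the Neumann series for $G_0$ and $G$ converge and that $|G_0|,|G|\le4$. \qed

\section{Appendix: weights and approximation with a bounded spectrum}\label{s-app}

In this section, the constants depend only on~$\bar x$.

\begin{proposition}\label{p-weight}
Let $x_k\ge0$, $k\in\Z$, satisfy $\sum_{k\in I_p}x_k\le\bar x|I_p|$ for all~$p$, where $\bar x>0$. Then there are a set $\CC\subset\Z$ and numbers $W_k>0$ with the following properties.
\begin{itemize}
\item[\rm(a)] If $k\notin\CC$, then $W_{k+1}=e^{-x_k}W_k$. If $k\in\CC$, then $x_k\le C_1$ and $W_{k+1}\le C_1W_k$.
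\item[\rm(b)] $c\le W_k\le C\exp(C|k|^{3/5})$.
\item[\rm(c)] For any $\Lambda\ge C$, $k\in\CC$, and real $\psi\in C_0^\infty(k,k+1)$, there is a real $h\in L^2(\R)$ with spectrum in $[-\Lambda,\Lambda]$ such that
\[
\Bigl(\sum_iW_i^2\|h-\psi\|_{L^2(i,i+1)}^2\Bigr)^{1/2}\le\frac C\Lambda\,W_k\|\psi\|_{H^1}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: Control times}. Let $x_*=120\bar x$. Define $\CC$ as the set of $k$ such that $\sum_{i\in J}x_i\le x_*|J|$ for every interval $J\subset\Z$ with right end~$k$. We claim that
\begin{equation}\label{density-C}
|I_p\setminus\CC|\le|I_p|/12 .
\end{equation}

The lengths of adjacent intervals of the partition differ by at most~$2$. Hence an interval $J$ with right end in $I_p$ and $|J|\ge|I_p|$ is covered by intervals of the partition of total length at most $5|J|$. So $\sum_Jx_i\le5\bar x|J|$ for it. It follows that each $k\in I_p\setminus\CC$ is the right end of an interval, shorter than~$I_p$, on which the mean of $x_i$ exceeds~$x_*$.

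Selecting such intervals from right to left, we cover $I_p\setminus\CC$ by disjoint ones. They lie in the interval of length $2|I_p|$ that has the same right end as~$I_p$. Thus, $x_*|I_p\setminus\CC|\le10\bar x|I_p|$, which is~\eqref{density-C}.

\smallskip
{\it Step 2: An analytic function}. We identify $k\in\Z$ with the cell $[k,k+1)$. By~\eqref{density-C}, there is a function $g:\R\to[0,13]$ that has mean~$1$ on each $I_p$ and is at least~$12$ outside~$\CC$. The primitive $g_1(t)=\int_0^t(g-1)$ satisfies $|g_1(t)|\le2|t|^{1/2}+1$. For $\Im z>0$, set
\[
\GG(z)=1-\frac\ii\pi\int_\R\frac{g_1(t)}{(z-t)^2}\,\dd t .
\]
Integration by parts shows that $\Re\GG$ is the Poisson integral of~$g$. Hence $\Re\GG\ge0$. If $t$ lies in a cell outside~$\CC$, then $\Re\GG(t+\ii)\ge\frac{12}\pi\arctan1=3$. The bound for $g_1$ gives
\begin{equation}\label{G1}
|\GG(z)-1|\le C|z|^{1/2}/\Im z\quad\text{for }\Im z\ge1 .
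\end{equation}

For $\Im z\ge1$, define
\[
\Phi(z)=2(x_*+1)\int_\ii^z\frac{1-\GG(z')}{1+\GG(z')}\,\dd z'+(-\ii z)^{3/5},\qquad\phi(t)=\Re\Phi(t+\ii).
\]
The modulus of the integrand is at most $\min(1,|\GG-1|)$. Its real part is at most $-\frac12$ wherever $\Re\GG\ge3$. Therefore,
\begin{equation}\label{slope}
|\Phi'|\le2x_*+3,\qquad\phi'\le-x_*\quad\text{on the cells outside }\CC .
\end{equation}
Integrate along the broken line with vertices $\ii$, $\ii|z|$, $\Re z+\ii|z|$,~$z$. By~\eqref{G1}, the integral is at most $C|z|^{1/2}(1+\log|z|)$ in modulus. Since $\Re(-\ii z)^{3/5}\ge c|z|^{3/5}$, we obtain
\begin{equation}\label{Phi}
-C\le\Re\Phi(z)\le C|z|^{3/5}\quad\text{for }\Im z\ge1 .
\end{equation}

\smallskip
{\it Step 3: The weights}. Let $b=b(k)$ be the first point of $\CC$ with $b\ge k$. It exists by~\eqref{density-C}. Set
\[
W_k=\exp\Bigl(\phi(b)+\sum_{k\le i<b}x_i\Bigr).
\]
Since $b\in\CC$, the sum is at most $x_*(b-k+1)$. By~\eqref{slope}, $\phi(b)\le\phi(k)-x_*(b-k)$. Thus,
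\begin{equation}\label{Wphi}
e^{\phi(b)}\le W_k\le e^{x_*+\phi(k)},\qquad W_k=e^{\phi(k)}\quad\text{for }k\in\CC .
\end{equation}
Properties (a) and (b) follow from the definitions and \eqref{slope}--\eqref{Wphi}.

\smallskip
{\it Step 4: Approximation}. Let $O(t)=\exp\Phi(t+\ii)$ and $U=O/\bar O$. By~\eqref{Phi}, $1/O$ extends to a bounded analytic function in the upper half-plane. By~\eqref{slope}, $|O'|\le C|O|$ and $|U'|\le C$.

Let $\mathsf P_-$ and $\mathsf P_+$ be the projections in $L^2(\R)$ onto the functions with spectrum in $(-\infty,-\Lambda]$ and $[\Lambda,\infty)$, respectively. The convolution $U_\Lambda$ of $U$ with $\Lambda\chi(\Lambda\,\cdot)$ has spectrum in $[-\Lambda,\Lambda]$, so that $\mathsf P_-U_\Lambda\mathsf P_+=0$. Also, $|U-U_\Lambda|\le C/\Lambda$. Hence, for $\Lambda\ge C$, the orthogonal projections $\mathsf P_1=\mathsf P_-$ and $\mathsf P_2=U\mathsf P_+\bar U$ satisfy $\|\mathsf P_1\mathsf P_2\|\le\frac12$. It follows that
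\[
\|f_1+f_2\|^2\ge\tfrac12\bigl(\|f_1\|^2+\|f_2\|^2\bigr)\quad\text{if }f_1=\mathsf P_1f_1,\ f_2=\mathsf P_2f_2 .
\]
In particular, the sum of the two images is closed.

Let $f_1+f_2$ be the orthogonal projection of $O\psi$ onto this sum. Then $\|f_1+f_2\|^2=\langle O\psi,f_1+f_2\rangle$, whence
\[
\|f_1+f_2\|\le\sqrt2\bigl(\|\mathsf P_-(O\psi)\|+\|\mathsf P_+(\bar O\psi)\|\bigr)\le\frac{2\sqrt2}\Lambda\|(O\psi)'\|\le\frac C\Lambda e^{\phi(k)}\|\psi\|_{H^1}.
\]
Define $h\in L^2$ by $Oh=O\psi-f_1-f_2$. Then $\mathsf P_-(Oh)=0$ and $\mathsf P_+(\bar Oh)=0$. So both $Oh$ and $O\bar h$ have spectrum in $[-\Lambda,\infty)$. By the Paley--Wiener theorem, multiplication by $1/O$ preserves this property. Thus, $h$ has spectrum in $[-\Lambda,\Lambda]$.

Finally, $\|e^\phi(h-\psi)\|=\|f_1+f_2\|$, and $W_i\le Ce^{\phi}$ on $(i,i+1)$ by \eqref{slope} and~\eqref{Wphi}. Replacing $h$ with its real part, we obtain~(c).
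\end{proof}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{MNH06}

\bibitem[AS06]{AS06} A.~Agrachev and A.~Sarychev, \emph{Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing}, Comm. Math. Phys. \textbf{265} (2006), 673--697.

\bibitem[BM62]{BM62} A.~Beurling and P.~Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. \textbf{107} (1962), 291--309.

\bibitem[DM76]{DM76} H.~Dym and H.~P. McKean, \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem}, Academic Press, 1976.

\bibitem[DS13]{DS13} C.~De Lellis and L.~Sz\'ekelyhidi, \emph{Dissipative continuous Euler flows}, Invent. Math. \textbf{193} (2013), 377--407.

\bibitem[FM95]{FM95} F.~Flandoli and B.~Maslowski, \emph{Ergodicity of the 2-D Navier--Stokes equation under random perturbations}, Comm. Math. Phys. \textbf{172} (1995), 119--141.

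\bibitem[GJS74]{GJS74} J.~Glimm, A.~Jaffe, and T.~Spencer, \emph{The Wightman axioms and particle structure in the $P(\phi)_2$ quantum field model}, Ann. of Math. \textbf{100} (1974), 585--632.

\bibitem[GK26]{GK26} P.~Gao and S.~Kuksin, \emph{Long-time behaviour of dynamical systems driven by bounded mixing noises}, arXiv:2607.05981.

\bibitem[Hai05]{Hai05} M.~Hairer, \emph{Ergodicity of stochastic differential equations driven by fractional Brownian motion}, Ann. Probab. \textbf{33} (2005), 703--758.

\bibitem[HM06]{HM06} M.~Hairer and J.~C. Mattingly, \emph{Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing}, Ann. of Math. \textbf{164} (2006), 993--1032.

\bibitem[HO07]{HO07} M.~Hairer and A.~Ohashi, \emph{Ergodic theory for SDEs with extrinsic memory}, Ann. Probab. \textbf{35} (2007), 1950--1977.

\bibitem[JP98]{JP98} V.~Jak\v si\'c and C.-A. Pillet, \emph{Ergodic properties of classical dissipative systems.~I}, Acta Math. \textbf{181} (1998), 245--282.

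\bibitem[KNS20]{KNS20} S.~Kuksin, V.~Nersesyan, and A.~Shirikyan, \emph{Exponential mixing for a class of dissipative PDEs with bounded degenerate noise}, Geom. Funct. Anal. \textbf{30} (2020), 126--187.

\bibitem[KS12]{KS12} S.~Kuksin and A.~Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem[KS25]{KS25} S.~Kuksin and A.~Shirikyan, \emph{Mixing for dynamical systems driven by stationary noises}, Geom. Funct. Anal. \textbf{35} (2025), 1346--1399.

\bibitem[Kuk26]{Kuk26} S.~Kuksin, \emph{Long-time behaviour of solutions for equations with randomness}, arXiv:2611.14396.

\bibitem[Led01]{Led01} M.~Ledoux, \emph{The Concentration of Measure Phenomenon}, AMS, 2001.

\bibitem[LL86]{LL86} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. \textbf{55} (1986), 257--266.

\bibitem[LXZ26]{LXZ26} Z.~Liu, S.~Xiang, and Z.~Zhang, \emph{Exponential mixing for the stochastic Navier--Stokes equation with localized noise}, arXiv:2608.28964.

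\bibitem[MNH06]{MNH06} J.~Mashreghi, F.~Nazarov, and V.~Havin, \emph{Beurling--Malliavin multiplier theorem: the seventh proof}, St. Petersburg Math. J. \textbf{17} (2006), 699--744.

\bibitem[MP10]{MP10} N.~Makarov and A.~Poltoratski, \emph{Beurling--Malliavin theory for Toeplitz kernels}, Invent. Math. \textbf{180} (2010), 443--480.

\bibitem[Ni25]{Ni25} A.~Ni, \emph{Divergence-kernel method for linear responses of densities and generative models}, arXiv:2509.03992.

\bibitem[PR20]{PR20} F.~Panloup and A.~Richard, \emph{Sub-exponential convergence to equilibrium for Gaussian driven stochastic differential equations with semi-contractive drift}, Electron. J. Probab. \textbf{25} (2020); arXiv:1804.01348.

\bibitem[Roy14]{Roy14} T.~Royen, \emph{A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions}, Far East J. Theor. Stat. \textbf{48} (2014), 139--145.

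\bibitem[Rue97]{Rue97} D.~Ruelle, \emph{Differentiation of SRB states}, Comm. Math. Phys. \textbf{187} (1997), 227--241.

\end{thebibliography}
\end{document}
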